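\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\title{General curves on smooth quadrics via polygon dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Lian's theorem determining the degrees of non-degenerate, unobstructed maps from a general curve to a smooth quadric hypersurface. For each admissible degree and genus, we write down one such map out of a nodal curve, built from lines and conics indexed by dissections of a regular polygon. The proof does not use the Maximal Rank Theorem, and is valid in every characteristic other than 2.
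\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Existence}
\label{sec:intro_existence}

Let $\bK$ be an algebraically closed field of characteristic different from 2. A \emph{curve} is a connected, projective, at worst nodal curve over $\bK$, and \emph{genus} means arithmetic genus. A property holds for a \emph{general} curve if it holds on a dense open subset of $\cM_g$. A map to $\bP^r$, or to a subvariety of $\bP^r$, is \emph{non-degenerate} if its image spans $\bP^r$.

The Brill-Noether theorem \cite{gh} determines the degrees $d$ of non-degenerate maps from a general curve of genus $g$ to $\bP^r$: they are those for which
\[
\rho(g,r,d):=g-(r+1)(g-d+r)
\]
is non-negative. One can ask the same of the next simplest target.

\begin{question}
In which degrees does a general curve admit a non-degenerate map to a smooth quadric hypersurface?
\end{question}

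For unobstructed maps, Lian recently gave a complete answer in characteristic 0 \cite[Theorem 1.1.2]{lian}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}
\label{thm:main}
Fix $r\geq 4$, a smooth quadric hypersurface $Q\subset\bP^r$, and a general curve $C$ of genus $g\geq 0$. There is a non-degenerate map $f\colon C\to Q$ of degree $d$ satisfying $H^1(C,f^*T_Q)=0$ if and only if
\begin{equation}
\label{eq:bound}
d\geq\max\left\{
\left\lceil\frac{r}{r+1}\cdot g+r\right\rceil,\,
g+\left\lfloor\frac r2\right\rfloor+1
\right\}.
\end{equation}
\end{theorem}

The first bound in \eqref{eq:bound} says that $\rho(g,r,d)\geq 0$. Both bounds are necessary by a count of vector fields (Proposition \ref{prop:necessity}), so the substance of the theorem is the construction of $f$. Shortly before \cite{lian}, Robu \cite{robu} had found families of expected dimension of linear series whose images lie on quadrics, when $r\leq 4$ and in part of the range $d>g+r$.

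\subsection{Polygons}
\label{sec:intro_polygons}

By attaching lines and conics, Lian reduces Theorem \ref{thm:main} to the base cases
\begin{equation}
\label{eq:base}
(g,d)=\bigl((r+1)(k-1)+\epsilon,\ rk+\epsilon\bigr),
\qquad 1\leq k\leq\left\lceil\frac r2\right\rceil,\quad \epsilon\in\{0,1\}.
\end{equation}
This reduction is short, and we keep it. The difficulty lies in the base cases. In \cite{lian}, they are deduced from a second theorem: when the Maximal Rank Theorem \cite{larson_mr} places a general curve in $\bP^r$ on a quadric, that quadric can be taken to be smooth. This is proven by induction on $r$, using Larson's theorems on reducible Brill-Noether curves \cite{larson_reducible}. It also requires an interpolation theorem for elliptic curves on $Q$, obtained from an intersection calculation on a space of quasimaps and a case analysis of degenerate stable maps.

We construct the base cases directly. The invariants \eqref{eq:base} are those of $k$ rational curves of degree $r$ joined along the same $r+2$ points, together with a line through two of these points if $\epsilon=1$. We index the points by the sides of a regular $(r+2)$-gon. Cutting the polygon along a family of parallel diagonals gives a chain of lines and conics through the points, and rotating the cuts gives $\lceil r/2\rceil$ such chains on one explicit smooth quadric. Unobstructedness then comes down to two facts of linear algebra.
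\begin{itemize}
\item A vector field on $\bP^r$ can take any prescribed values at the $r+2$ points.
\item The conditions that the chains impose on quadrics form a triangular system, because each chain involves diagonals not seen by the previous ones.
\end{itemize}

The chains are constructed in \S\ref{sec:chains}, and Theorem \ref{thm:main} is proven in \S\ref{sec:existence}. Apart from basic facts about curves and projective space, the only input is that a map with $H^1(C,f^*T_Q)=0$ deforms with its source. We neither use nor reprove Lian's second theorem.

\subsection{Acknowledgments}

The statement of Theorem \ref{thm:main}, the count of automorphisms behind its second bound, and the use of 1-secant lines and 3-secant conics are due to Lian \cite{lian}. Attaching rational normal curves at $r+2$ points goes back to Sernesi \cite{sernesi}. Proving existence through restricted tangent bundles of nodal curves is the method of \cite{larson,cl}, see also \cite{vogt}.

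Our coordinates were suggested by work on scattering amplitudes. There, rational curves through given points of a quadric appear as solutions of the scattering equations \cite{chy}, and the coefficients of our quadratic forms appear as the planar variables of \cite{abhy}. Rotating a dissection to obtain disjoint sets of diagonals is a classical device in graph theory, used for example in \cite{bk}. No result from these works is assumed below.

\section{Curves of genus zero}
\label{sec:chains}

In this section, we write down a smooth quadric $Q$, along with the rational curves on $Q$ from which the base cases will be assembled. All smooth quadrics in $\bP^r$ are projectively equivalent, so nothing is lost by choosing $Q$.

\subsection{Setup}
\label{sec:setup}

Fix $r\geq 4$, and put
\[
n=r+2,\qquad m=\left\lfloor\frac n2\right\rfloor\geq 3,\qquad
\ell=n-m-1=\left\lceil\frac r2\right\rceil.
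\]
Fix also a non-zero $\lambda\in\bK$ with $\lambda^2\neq1$ and $\lambda^m\neq 1$. In characteristic 0, one can take $\lambda=2$. Let $z_0,\ldots,z_{n-1}$ be coordinates on $\bK^n$, with indices read modulo $n$. We regard $\bP^r$ as the space of lines in
\[
V=\{z_0+\cdots+z_{n-1}=0\}\subset\bK^n,
\]
and let $Q\subset\bP^r$ be the zero locus of
\[
q=\sum_{t=0}^{\ell}\lambda^tz_tz_{t+m}.
\]

\begin{lemma}
\label{lem:smooth}
The form $q$ is non-degenerate on $V$, so $Q$ is smooth.
\end{lemma}

\begin{proof}
Let $z\in V$ lie in the radical of $q|_V$. Then, all $n$ partial derivatives of $q$ take the same value $c$ at $z$. If $n=2m$, this means that $z_t=z_{t+m}=c\lambda^{-t}$ for $0\leq t<m$, so
\[
0=\sum_i z_i=2c\,(1+\lambda^{-1}+\cdots+\lambda^{1-m}).
\]
Because $\lambda^m\neq 1$, we get $c=0$ and $z=0$.

If $n=2m+1$, then
\[
q=z_m(z_0+\lambda^mz_{2m})+\sum_{t=1}^{m-1}\lambda^tz_tz_{t+m}.
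\]
Differentiating in $z_0$ and $z_{2m}$ gives $z_m=c=\lambda^mz_m$, so $c=0$. Hence, $z_i=0$ for $i\neq 0,2m$, and $z_0+\lambda^mz_{2m}=0$. As $z\in V$, we also have $z_0+z_{2m}=0$, so $z=0$.
\end{proof}

The same calculation applies with $(n,m)=(4,2)$. It shows that the plane conic
\begin{equation}
\label{eq:conic}
z_0z_2+\lambda z_1z_3=z_0+z_1+z_2+z_3=0
\end{equation}
is smooth.

Now, label the vertices of a regular $n$-gon by $\bZ/n\bZ$, in cyclic order. A \emph{chord} is a pair of distinct vertices, and is either a \emph{side} or a \emph{diagonal}. For a set $P$ of at least two vertices, define
\[
\Lambda_P=\{z_i=0\text{ for all }i\notin P\}\subset\bP^r,
\]
a linear space of dimension $|P|-2$. A chord $e=\{i,j\}$ thus determines a point $p_e=\Lambda_e$, as well as a monomial $z_e=z_iz_j$. We will constantly use that
\begin{equation}
\label{eq:support}
z_e|_{\Lambda_P}\neq 0\quad\Longleftrightarrow\quad e\subset P.
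\end{equation}
In particular, $z_e$ is non-zero at $p_e$, and vanishes at $p_{e'}$ for every other chord $e'$.

Write $x_i=p_{\{i,i+1\}}$ for the $r+2$ points given by the sides. They are in linearly general position. Indeed, they are represented by the cyclic differences of the standard basis vectors of $\bK^n$, and the only linear relation among these is that their sum is zero.

Finally, define the \emph{slope} of the chord $\{i,j\}$ to be $i+j-m\in\bZ/n\bZ$. Two chords are parallel exactly when they have the same slope. Because $2\ell<n$, the slopes $0,1,\ldots,2\ell$ are distinct. The $t$-th term of $q$ corresponds to the diagonal $\delta_t=\{t,t+m\}$, of slope $2t$.

\subsection{Chains on $Q$}
\label{sec:chains_on_Q}

Fix $t$ with $1\leq t\leq\ell$, and cut the polygon along all diagonals of slope $2t-1$. We call these diagonals \emph{cuts} and the resulting pieces \emph{cells}, and identify a cell with its set of vertices.

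As the cuts are parallel, the cells lie in a row. Each is either a triangle, at an end of the row, or a trapezoid $P=\{i,i+1,j,j+1\}$ whose edges $\{i+1,j\}$ and $\{i,j+1\}$ have slope $2t-1$. The trapezoid $P$ has two diagonals,
\[
P^-=\{i,j\}\text{ of slope }2t-2,\qquad P^+=\{i+1,j+1\}\text{ of slope }2t,
\]
neither of which is contained in any other cell. Every edge of a cell is a side or a cut. Therefore,
\begin{equation}
\label{eq:slopes}
\text{a diagonal contained in a cell has slope $2t-2$, $2t-1$, or $2t$.}
\end{equation}
The three dissections for $r=5$ are drawn below, with $\delta_{t-1}$ and $\delta_t$ dashed.

\begin{center}
\begin{tikzpicture}[scale=1.15,every node/.style={font=\small}]
\foreach \T/\A/\B/\C/\D in {1/1/3/0/4,2/2/4/1/5,3/3/5/2/6}{
  \begin{scope}[shift={({3.7*\T},0)}]
    \foreach \I in {0,...,6}{
      \coordinate (v\I) at ({90-360*\I/7}:1);
      \node at ({90-360*\I/7}:1.22) {$\I$};
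    }
    \draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--cycle;
    \draw[very thick] (v\A)--(v\B) (v\C)--(v\D);
    \draw[dashed] (v\C)--(v\B) (v\A)--(v\D);
    \node at (0,-1.6) {$t=\T$};
  \end{scope}
}
\end{tikzpicture}
\end{center}

To a triangle $P$, we associate the line $K_P=\Lambda_P$. To a trapezoid $P$, we associate the conic
\[
K_P=\{z_{P^-}+\lambda z_{P^+}=0\}\subset\Lambda_P,
\]
which is a copy of \eqref{eq:conic}, hence smooth. In both cases, $K_P\cong\bP^1$ has degree $|P|-2$, and contains $p_e$ for every edge $e$ of $P$.

\begin{definition}
Let $R_t$ be the chain of rational curves obtained from the disjoint union of the $K_P$ as follows: for each cut $e$, glue the curves of the two adjacent cells at $p_e$. Let $h_t\colon R_t\to\bP^r$ be the induced map. Each side $\{i,i+1\}$ is an edge of exactly one cell, so determines a smooth point of $R_t$ mapping to $x_i$. Let $\Gamma_t\subset R_t$ be the set of these $n$ marked points.
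\end{definition}

The curve $R_t$ has genus 0, and $h_t$ has degree $\sum_P(|P|-2)=n-2=r$.

\begin{proposition}
\label{prop:in_Q}
The image of $h_t$ lies in $Q$. Furthermore, one of the conics $K_P$ is the transverse intersection of $Q$ with a plane.
\end{proposition}

\begin{proof}
By \eqref{eq:slopes}, among $\delta_0,\ldots,\delta_\ell$, only $\delta_{t-1}$ and $\delta_t$ can be contained in a cell. These are the diagonals $P^-$ and $P^+$ of the cell $P=\{t-1,t,t+m-1,t+m\}$. By \eqref{eq:support}, we have
\[
q|_{\Lambda_P}=\lambda^{t-1}(z_{P^-}+\lambda z_{P^+}),
\]
so $Q\cap\Lambda_P=K_P$ as schemes, while $q|_{\Lambda_{P'}}=0$ for every other cell $P'$.
\end{proof}

\begin{proposition}
\label{prop:chain}
\,
\begin{enumerate}
\item[(a)] We have $H^1(R_t,h_t^*T_{\bP^r}(-\Gamma_t))=0$.
\item[(b)] Every section of $h_t^*\cO(2)$ vanishing on $\Gamma_t$ is a linear combination of the monomials $z_e$, where $e$ ranges over the diagonals of slopes $2t-1$ and $2t$.
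\end{enumerate}
\end{proposition}

\begin{proof}
An endomorphism of $V$ having $r+2$ eigenvectors in linearly general position is a scalar. Thus, the evaluation map
\[
H^0(\bP^r,T_{\bP^r})\to\bigoplus_{i}T_{\bP^r,x_i}
\]
is injective. Both sides have dimension $r(r+2)$, so it is also surjective. It follows that $H^0(R_t,h_t^*T_{\bP^r})$ surjects onto $h_t^*T_{\bP^r}|_{\Gamma_t}$. Moreover, $H^1(R_t,h_t^*T_{\bP^r})=0$, because $h_t^*T_{\bP^r}$ is a quotient of a trivial bundle on a curve of genus 0. This proves (a).

For (b), let $\phi$ be a section vanishing on $\Gamma_t$. By subtracting a multiple of $z_e$ for each cut $e$, we may assume that $\phi$ vanishes at the nodes of $R_t$ as well. Then, $\phi$ has three zeros on each line, so vanishes there identically. On a conic $K_P$, the bundle $h_t^*\cO(2)$ has degree 4, and both $\phi$ and $z_{P^+}$ vanish at the four points given by the edges of $P$. The section $z_{P^+}|_{K_P}$ is non-zero, because a smooth conic does not lie in a pair of lines. Hence, $\phi=c_Pz_{P^+}$ on $K_P$, for some $c_P\in\bK$. Since $z_{P^+}$ vanishes on all other components of $R_t$, we conclude that $\phi=\sum_Pc_Pz_{P^+}$.
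\end{proof}

When $\epsilon=1$ in \eqref{eq:base}, we will need one more line.

\begin{lemma}
\label{lem:line}
There is a vertex $a$ such that the slope of the diagonal $e_0=\{a-1,a+1\}$ is not among $1,\ldots,2\ell$. The line $L=\Lambda_{\{a-1,a,a+1\}}$, which joins $x_{a-1}$ to $x_a$, lies in $Q$.
\end{lemma}

\begin{proof}
The slope of $e_0$ is $2a-m$. If $n$ is odd, choose $a$ so that this is $0$ modulo $n$. If $n$ is even, then $2\ell=n-2$, and $a=\lfloor m/2\rfloor$ gives slope $0$ or $n-1$. The endpoints of each $\delta_t$ are $m\geq 3$ steps apart along the polygon, so no $\delta_t$ is contained in $\{a-1,a,a+1\}$. By \eqref{eq:support}, we have $q|_L=0$.
\end{proof}

\begin{remark}
This is where the hypothesis $r\geq 4$ is essential. When $r=3$, we have $m=2$, and Theorem \ref{thm:main} fails for $(g,d)=(5,7)$, see \cite[Remark 1.1.3]{lian}. This is the case $k=2$, $\epsilon=1$ of \eqref{eq:base}.
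\end{remark}

\section{Curves on smooth quadrics}
\label{sec:existence}

\subsection{Setup}
\label{sec:existence_setup}

We now prove Theorem \ref{thm:main}. Following \cite{cl,lian}, call a map $f\colon C\to Q$ out of a nodal curve \emph{nice} if it is non-degenerate and $H^1(C,f^*T_Q)=0$. We do not require $f$ to be injective or stable. We will use the normal bundle sequence
\begin{equation}
\label{eq:normal}
0\to f^*T_Q\to f^*T_{\bP^r}\to f^*\cO(2)\to 0.
\end{equation}
We first dispose of the ``only if'' direction.

\begin{proposition}
\label{prop:necessity}
If a smooth curve $C$ of genus $g$ admits a nice map $f$ of degree $d$, then \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
The zeros of a non-zero vector field on $\bP^r$ form a finite union of proper linear subspaces, which cannot contain $f(C)$. Thus, $H^0(\bP^r,T_{\bP^r})$ injects into $H^0(C,f^*T_{\bP^r})$. The vector fields in $\mathfrak{so}(V,q)$ are tangent to $Q$, so by Riemann-Roch,
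\[
(r-1)(d-g+1)=h^0(C,f^*T_Q)\geq\frac{r(r+1)}{2}>\frac{(r-1)(r+2)}{2}.
\]
Therefore, $d-g>r/2$, which is the second bound.

Because $\Omega_{\bP^r}(2)$ is globally generated, so is $\Omega_Q(2)$, and there is a non-zero map $f^*T_Q\to f^*\cO(2)$. Its cokernel is torsion, so it is surjective on $H^1$. Hence, $H^1(C,f^*\cO(2))=0$, and then $H^1(C,f^*T_{\bP^r})=0$ by \eqref{eq:normal}. We obtain
\[
(r+1)d-r(g-1)=h^0(C,f^*T_{\bP^r})\geq r(r+2),
\]
which is the first bound.
\end{proof}

For the ``if'' direction, we need three standard lemmas.

\begin{lemma}
\label{lem:deform}
If some nodal curve of genus $g$ admits a nice map of degree $d$, then so does a general curve of genus $g$.
\end{lemma}

\begin{proof}
Let $f\colon C\to Q$ be nice, and let $\cC\to S$ be a projective family of nodal curves that is versal at the fiber $C$. Because $Q$ is smooth and $H^1(C,f^*T_Q)=0$, the morphism $\Hom_S(\cC,Q\times S)\to S$ is smooth at $[f]$, see \cite[Theorem II.1.7]{kollar}. Niceness is an open condition and the degree is locally constant, so all fibers over a neighborhood of $[C]\in S$ admit nice maps of degree $d$. By versality, and because nodal curves are smoothable, these fibers include a general curve of genus $g$.
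\end{proof}

\begin{lemma}
\label{lem:glue}
Let $C=A\cup R$ be a union of two possibly disconnected subcurves, meeting in a finite set $\Gamma$ of nodes, and let $\cE$ be a vector bundle on $C$. If $H^1(A,\cE|_A)=0$ and $H^1(R,\cE|_R(-\Gamma))=0$, then $H^1(C,\cE)=0$.
\end{lemma}

\begin{proof}
Take cohomology in $0\to\cE|_R(-\Gamma)\to\cE\to\cE|_A\to 0$.
\end{proof}

\begin{lemma}
\label{lem:criterion}
Let $f\colon C\to Q$ be a map such that
\begin{enumerate}
\item[(i)] $H^1(C,f^*T_{\bP^r})=0$, and
\item[(ii)] every section of $f^*\cO(2)$ is the pullback of a quadratic form on $V$.
\end{enumerate}
Then, $H^1(C,f^*T_Q)=0$.
\end{lemma}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the bilinear form associated to $q$. The map $T_{\bP^r}|_Q\to\cO_Q(2)$ sends the vector field given by an endomorphism $M$ of $V$ to the quadratic form $z\mapsto\langle z,Mz\rangle$. As $q$ is non-degenerate, every quadratic form arises in this way. By (ii), the map $H^0(C,f^*T_{\bP^r})\to H^0(C,f^*\cO(2))$ is therefore surjective. The claim now follows from (i) and \eqref{eq:normal}.
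\end{proof}

\subsection{Base cases}
\label{sec:base_cases}

Fix $k$ and $\epsilon$ with $1\leq k\leq\ell$ and $\epsilon\in\{0,1\}$. Take $n$ disjoint copies $B_0,\ldots,B_{n-1}$ of $\bP^1$. For each $t=1,\ldots,k$ and each $i$, glue the point of $\Gamma_t\subset R_t$ lying over $x_i$ to a point of $B_i$. If $\epsilon=1$, also glue the points $x_{a-1},x_a$ of the line $L$ of Lemma \ref{lem:line} to $B_{a-1},B_a$, respectively. The attaching points on each $B_i$ are taken to be distinct, and no other points are identified, even if they have the same image in $\bP^r$.

Call the resulting nodal curve $C$. Define $f\colon C\to Q$ by contracting $B_i$ to $x_i$, by $h_t$ on $R_t$, and by the inclusion on $L$.

\begin{proposition}
\label{prop:base}
The map $f$ is nice, of degree $rk+\epsilon$, and $C$ has genus $(r+1)(k-1)+\epsilon$.
\end{proposition}

\begin{proof}
The degree is clear. The curve $C$ consists of $n+k+\epsilon$ curves of genus 0 glued at $nk+2\epsilon$ nodes, so has genus $(n-1)(k-1)+\epsilon$. The image of $f$ contains all of the $x_i$, so $f$ is non-degenerate. It remains to check the conditions of Lemma \ref{lem:criterion}.

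For (i), apply Lemma \ref{lem:glue} with $A=\bigsqcup_iB_i$, on which $f^*T_{\bP^r}$ is trivial. The required vanishing on $R_t$ is Proposition \ref{prop:chain}(a). On $L$, which meets $A$ in two points, it holds because $T_{\bP^r}|_L\cong\cO_{\bP^1}(2)\oplus\cO_{\bP^1}(1)^{\oplus(r-1)}$.

For (ii), let $\phi\in H^0(C,f^*\cO(2))$. We reduce $\phi$ to zero by subtracting quadratic forms. First, $\phi$ is constant on each $B_i$, so after subtracting a combination of the monomials $z_iz_{i+1}$, it vanishes on $A$. If $\epsilon=1$, then $\phi|_L$ now vanishes at $x_{a-1}$ and $x_a$, so is a multiple of $z_{e_0}$. After subtracting this multiple, $\phi$ vanishes on $A$ and $L$.

Suppose that $\phi$ vanishes in addition on $R_1,\ldots,R_{t-1}$, where $1\leq t\leq k$. By Proposition \ref{prop:chain}(b), $\phi$ agrees on $R_t$ with a combination of monomials $z_e$, where $e$ is a diagonal of slope $2t-1$ or $2t$. By \eqref{eq:support}, each of these monomials vanishes:
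\begin{itemize}
\item on $A$, because $e$ is not a side;
\item on $L$, because $e_0$ is the only diagonal in $\{a-1,a,a+1\}$, and $e\neq e_0$ by Lemma \ref{lem:line};
\item on $R_1,\ldots,R_{t-1}$, because by \eqref{eq:slopes}, the diagonals in their cells have slopes among $0,\ldots,2t-2$.
\end{itemize}
Subtracting this combination thus makes $\phi$ vanish on $R_t$, and preserves the vanishing already achieved. After the step $t=k$, we have $\phi=0$.
\end{proof}

\subsection{Inductive steps}
\label{sec:inductive}

The following is a variant of \cite[Propositions 4.3.3 and 4.3.4]{lian}.

\begin{proposition}
\label{prop:attach}
Let $f\colon C\to Q$ be a nice map of genus and degree $(g,d)$. Suppose that some component of $C$ maps isomorphically to a conic $K$, which is the transverse intersection of $Q$ with a plane. Then, there are nice maps with the same property, of genus and degree $(g,d+1)$ and $(g+2,d+2)$.
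\end{proposition}

\begin{proof}
For the first map, choose a smooth point $y\in C$, and attach there a line $R\subset Q$ through $f(y)$. The bundle $T_Q$ is generated by the vector fields in $\mathfrak{so}(V,q)$, so $T_Q|_R$ is a sum of line bundles of non-negative degree. Thus, $H^1(R,T_Q|_R(-y))=0$.

For the second, choose three smooth points $y_1,y_2,y_3$ of $C$ on the given component, and attach another copy of $K$ along the corresponding three points. The conic $K$ is cut out in $Q$ by $r-2$ hyperplanes, so $T_Q|_K$ is an extension of $N_{K/Q}\cong\cO_{\bP^1}(2)^{\oplus(r-2)}$ by $T_K\cong\cO_{\bP^1}(2)$. Thus, $H^1(K,T_Q|_K(-y_1-y_2-y_3))=0$.

In both cases, the new map is nice by Lemma \ref{lem:glue}, and retains the given component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:necessity}. Conversely, suppose that \eqref{eq:bound} holds, and put
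\[
s=\max\{g+r-d,\,0\},\qquad v=\max\{d-g-r,\,0\}.
\]
The second bound in \eqref{eq:bound} gives $s\leq\ell-1$. We also have $g-(r+1)s\geq 0$: this is trivial if $s=0$, and is the first bound otherwise. Write
\[
g-(r+1)s=2u+\epsilon,\qquad u\geq 0,\quad\epsilon\in\{0,1\}.
\]

Begin with the nice map of Proposition \ref{prop:base}, for $k=s+1$ and this $\epsilon$. By Proposition \ref{prop:in_Q}, it satisfies the hypothesis of Proposition \ref{prop:attach}. Attaching $u$ conics and $v$ lines yields a nice map of genus $(r+1)s+\epsilon+2u=g$ and degree
\[
r(s+1)+\epsilon+2u+v=g+r-s+v=d.
\]
By Lemma \ref{lem:deform}, a general curve of genus $g$ admits a nice map of degree $d$.
\end{proof}

\end{document}
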